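\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Rv}{\mathbf R}
\newcommand{\Cv}{\mathbf C}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Dv}{\mathbf D}
\newcommand{\Xv}{\mathbf X}
\newcommand{\Yv}{\mathbf Y}
\newcommand{\xv}{\mathbf x}
\newcommand{\uv}{\mathbf u}
\newcommand{\wv}{\mathbf w}
\newcommand{\Cr}{\mathscr C}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Csym}{C_{\rm sym}}
\newcommand{\Csum}{C_{\rm sum}}
\newcommand{\bpm}{\beta_{\rm PM}}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\allowdisplaybreaks

\begin{document}
\title{Capacity Theorems for Distributed Index Coding\\ with Any Number of Messages}
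\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed index coding, every subset of $n$ messages is held by its own server, and the servers broadcast to receivers that have side information. For equal link capacities, Liu, Sadeghi, Arbabjolfaei, and Kim determined the sum-capacity of all problems with four messages. In this paper, inner and outer bounds on the whole capacity region are given for every $n$ and every side information pattern. For equal link capacities they differ by the rate of a single message. In particular, the total broadcast rate of the servers lies between $\beta$ and $\beta+1$, where $\beta$ is the optimal broadcast rate of one server that holds all messages. The inner bound rests on a scheme in which a server runs an arbitrary, possibly nonlinear, centralized code on masked copies of messages that it does not store. A converse shows that the additive constant is optimal and gives the exact symmetric capacity of infinite families of problems. The sum-rates of the two bounds match up to a factor $1-o(1)$ for almost all $n$-message problems as $n\to\infty$. The scheme extends to unequal link capacities, and it beats distributed composite coding by a constant factor already when the side information graph is a disjoint union of cliques.
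\end{abstract}

\section{Introduction}

The gain of index coding comes from combining messages, and a server can only combine the messages that it stores. Spreading the messages over many servers should therefore cost something. This paper determines that cost in the worst case over all side information patterns, in the standard model with one server for each subset of the messages and equal link capacities. It is one transmission, however many messages there are.

\subsection{Background}

Index coding with a single server goes back to Birk and Kol \cite{BK}; see also \cite{BBJK}. Its capacity region is unknown in general. For at most five messages, the composite coding inner bound of \cite{ABKSW} meets the polymatroidal (PM) outer bound \cite{BKL,ABKSW}.

Several servers were first considered by Ong, Ho, and Lim \cite{OHL}. Sadeghi, Arbabjolfaei, and Kim \cite{SAK} introduced the model with a server for every subset and solved it for three messages. Li, Ong, and Johnson \cite{LOJ} improved the coding scheme by letting servers share composite indices. The work closest to ours is that of Liu, Sadeghi, Arbabjolfaei, and Kim \cite{LSAK}. They give the most general of these composite coding schemes together with the grouping PM outer bound, and they show by computation that the two have the same sum-rate for each of the 218 four-message problems with equal link capacities. Further converses appear in \cite{LS}, and linear schemes based on rank minimization in \cite{LOJ2,KN}. As far as we know, these works do not bound the gap to capacity for general $n$.

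A gap of a factor of two is easy to obtain. With equal link capacities each message is held by about half of the servers, so one may let every server use the best centralized code on its own messages. Porter and Wootters \cite{PW} proved a factor of two for linear codes in a different model, in which the receivers are also the senders.

\subsection{Contributions}

In Section~\ref{sec:inner}, we show how to carry any centralized code over to the distributed servers (Theorem~\ref{thm:main}). The overhead depends on the link capacities and on the largest message rate, but not on the side information or on the code. For equal link capacities this replaces the factor of two by an additive term of one (Corollary~\ref{cor:equal}).

In Section~\ref{sec:outer}, we prove a converse which shows that the overhead cannot be reduced (Theorem~\ref{thm:outer}). It gives exact capacities for problems with arbitrarily many messages (Corollary~\ref{cor:exact}).

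In Section~\ref{sec:sum}, we turn to the sum-capacity. We prove a counterpart for large $n$ of the four-message theorem of \cite{LSAK}: our inner and outer bounds have asymptotically matching sum-rates for almost all problems (Theorem~\ref{thm:random}). We also show that distributed composite coding, with all of its decoding configurations, cannot achieve our inner bound (Proposition~\ref{prop:cc}). Section~\ref{sec:conclusion} lists what remains open.

We write $[n]=\{1,\dots,n\}$ and $N=2^{[n]}$, and $K^c$ for the complement of $K$. Also $a^+=\max\{a,0\}$, and logarithms are to base two.

\section{The System Model and the Centralized Benchmark}\label{sec:model}

We follow the notation of \cite{LSAK}. The messages $x_i\in\{0,1\}^{t_i}$, $i\in[n]$, are independent and uniform. Receiver $i$ wants $x_i$ and knows $\xv_{A_i}$, where $i\notin A_i$, and we put $B_i=(A_i\cup\{i\})^c$. The side information graph $\G$ has an arc from $j$ to $i$ when $j\in A_i$. Server $J\in N$ broadcasts an $r_J$-bit function $y_J$ of $\xv_J$ to all receivers. The servers do not hear one another. Capital letters denote the corresponding random variables.

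Given link capacities $\Cv=(C_J,J\in N)$, a rate tuple $\Rv\ge0$ is achievable if there are codes of arbitrarily small error probability with $t_i\ge rR_i$ and $r_J\le rC_J$ for some positive integer $r$. The capacity region $\Cr(\Cv)$ is the closure of the set of achievable tuples. The largest common rate and the largest sum-rate in it are the symmetric capacity $\Csym$ and the sum-capacity $\Csum$. Let
\[
C_\Sigma=\sum_{J\in N}C_J .
\]
The empty server can send nothing useful, so $C_\emptyset$ may be given any nonnegative value without changing $\Cr(\Cv)$. By \emph{equal link capacities} we mean $C_J=1$ for all $J\in N$, so that $C_\Sigma=2^n$.

Let $\lambda(\mathbf t)$ be the least length of a zero-error code, linear or not, for a single server that holds messages of lengths $\mathbf t$. The function $\lambda$ is monotone and subadditive. Hence
\[
\beta(\Rv)=\lim_{r\to\infty}\lambda(\lceil r\Rv\rceil)/r
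\]
exists and is monotone, convex, and positively homogeneous. Zero error and vanishing error give the same capacity region for a single server \cite{LE}, so a centralized link of capacity $C$ has capacity region $\{\Rv:\beta(\Rv)\le C\}$. We have $\beta(\Rv)\ge\sum_{i\in K}R_i$ whenever the induced subgraph $\G[K]$ is acyclic \cite{BBJK,ABKSW}. The centralized broadcast rate and sum-capacity are
\[
\beta=\beta(\G)=\beta(1,\dots,1),\qquad \sigma(\G)=\max\Big\{\sum_iR_i:\beta(\Rv)\le1\Big\}.
\]

\section{Masked Coding for the Distributed Index Coding Problem}\label{sec:inner}

\subsection{The Inner Bound for Arbitrary Link Capacities}

A family of sets is \emph{subset complete} if it contains all subsets of its members. The following quantity compares the servers that lack a message with those that hold it.

\begin{definition}[Overhead]
For $i\in[n]$, let $\kappa_i$ be the least $\kappa\ge0$ such that
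\[
\sum_{K\in M}C_K\le\kappa\sum_{K\in M}C_{K\cup\{i\}}
\]
for every subset complete family $M$ of subsets of $[n]\setminus\{i\}$. If there is no such $\kappa$, let $\kappa_i=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
For every distributed index coding problem $(i|A_i)$, $i\in[n]$, and all link capacities $\Cv$,
\begin{equation}\label{eq:main}
\Big\{\Rv:\beta(\Rv)+\max_{i\in[n]}\kappa_iR_i\le C_\Sigma\Big\}\ \subseteq\ \Cr(\Cv)\ \subseteq\ \big\{\Rv:\beta(\Rv)\le C_\Sigma-C_\emptyset\big\},
\end{equation}
where $\infty\cdot0=0$. The inner bound is achieved by zero-error codes.
\end{theorem}

The outer bound follows by merging all servers into one. We illustrate the inner bound before proving it.

\begin{example}\label{ex:small}
Consider the problem $(1|2),(2|1),(3|4),(4|3)$ with four unit-capacity servers $ab$, where $a\in\{1,2\}$ and $b\in\{3,4\}$. Let $a'$ and $b'$ be the other members of the two pairs. A centralized server would send $x_1\oplus x_2$ and $x_3\oplus x_4$, but no server here can form either sum. Give each message four bits $x_i^{ab}$, one for each server. Server $ab$ sends the three bits
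\[
z_{ab}=x_a^{a'b}\oplus x_b^{ab'},\qquad x_a^{ab}\oplus x_b^{a'b'},\qquad x_b^{ab}\oplus x_a^{a'b'} .
\]
Adding $z_{a'b}$ to the second bit gives $x_a^{ab}\oplus x_{a'}^{ab}$, and adding $z_{ab'}$ to the third gives $x_b^{ab}\oplus x_{b'}^{ab}$. Thus every message has rate $4/3$. In effect, server $ab$ has used the bit $x_b^{a'b'}=x_{a'}^{ab}\oplus z_{a'b}$ as a copy of a bit that it lacks. The copy is masked, but all receivers know the mask.
\end{example}

In general we must decide which server supplies which mask. Server $U$ can supply server $J$ with message $i$ when $U\setminus J=\{i\}$.

\begin{lemma}\label{lem:flow}
Let $0\le\kappa<\infty$. Then $\kappa_i\le\kappa$ if and only if there are numbers $\rho_i(U,J)\ge0$, indexed by the pairs with $U\setminus J=\{i\}$, such that
\begin{equation}\label{eq:flow}
\sum_U\rho_i(U,J)=C_J\quad(i\notin J),\qquad\qquad \sum_J\rho_i(U,J)\le\kappa C_U\quad(i\in U).
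\end{equation}
\end{lemma}
\begin{IEEEproof}
This is a transportation problem with demands $C_J$ and supplies $\kappa C_U$. Let $P$ be a family of servers lacking $i$, and let $M$ be its subset completion. The possible suppliers of $P$ are exactly the servers $K\cup\{i\}$, $K\in M$. Hall's condition therefore needs to be checked only for $P=M$, and there it is the definition of $\kappa_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The case $C_\Sigma=0$ is trivial. By scaling and taking closures, we may assume that $\uv=\Rv/C_\Sigma$ satisfies
\begin{equation}\label{eq:strict}
\beta(\uv)+\max_i\kappa_iu_i<1 .
\end{equation}
Messages of rate zero are empty. For every other $i$, take $\rho_i$ from Lemma~\ref{lem:flow} with $\kappa=\kappa_i$.

\textbf{Message splitting.} Message $i$ consists of a piece $x_i^J$ of $\lfloor rC_Ju_i\rfloor$ bits for each $J\ni i$, and a piece $x_i^{U,J}$ of $\lfloor r\rho_i(U,J)u_i\rfloor$ bits for each pair with $U\setminus J=\{i\}$. By \eqref{eq:flow}, its length is $rR_i-O(1)$ as $r\to\infty$.

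\textbf{Encoding.} \emph{Step 1.} For each $i\in U$, server $U$ concatenates the pieces $x_i^{U,J}$ over all $J$. It pads these $|U|$ strings with zeros to the length of the longest and broadcasts their bitwise sum $z_U$. By \eqref{eq:flow}, this takes at most $rC_U\max_i\kappa_iu_i$ bits.

\emph{Step 2.} For $U\setminus J=\{i\}$, let $z_U^J$ be the segment of $z_U$ in the positions occupied by $x_i^{U,J}$. Define the \emph{virtual messages} of server $J$ by
\[
\tilde x_i^J=\begin{cases}x_i^J,& i\in J,\\[1mm] \big(x_i^{U,J}\oplus z_U^J:\ U\setminus J=\{i\}\big),& i\notin J.\end{cases}
\]
In $x_i^{U,J}\oplus z_U^J$ the contribution of message $i$ cancels. What remains is a function of $\xv_{U\setminus\{i\}}$, and $U\setminus\{i\}\subseteq J$. So server $J$ can compute all $n$ virtual messages from $\xv_J$ alone. Virtual message $i$ has at most $rC_Ju_i$ bits. The server applies an optimal zero-error centralized code to $(\tilde x_1^J,\dots,\tilde x_n^J)$ and broadcasts the codeword, which has at most $rC_J\beta(\uv)+o(r)$ bits.

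By \eqref{eq:strict}, the two steps together use at most $rC_J$ bits when $C_J>0$ and $r$ is large. A server with $C_J=0$ sends nothing. The virtual messages of the empty server are all zero, so its codeword is a known constant and need not be sent.

\textbf{Decoding.} Receiver $i$ hears every $z_U$. From these and $\xv_{A_i}$ it computes $\tilde x_j^J$ for all $j\in A_i$ and all $J$. This is the side information that the centralized decoder needs, so it recovers $\tilde x_i^J$ for every $J$. Removing the masks gives all pieces of $x_i$.
\end{IEEEproof}

\begin{remark}
The sums $z_U$ have the form of the coded multicast messages of Maddah-Ali and Niesen \cite{MN}, and in Example~\ref{ex:configs}(b) below that of their device-to-device version \cite{JCM}. In those schemes a user hears the sum and extracts its missing piece. Here the server that misses the piece never hears the sum. It encodes the other summands in place of the piece, and the receivers make the correction. The cancellation in two-server private information retrieval \cite{CGKS} is similar in spirit.
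\end{remark}

\subsection{Equal Link Capacities and Other Server Configurations}

For equal link capacities $\kappa_i=1$, and Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{cor:equal}
For every $n$-message problem with equal link capacities,
\begin{equation}\label{eq:equal}
\big\{\Rv:\beta(\Rv)+\max_iR_i\le2^n\big\}\ \subseteq\ \Cr(\Cv)\ \subseteq\ \big\{\Rv:\beta(\Rv)\le2^n-1\big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:sym}
\frac{2^n}{\beta+1}\le\Csym\le\frac{2^n-1}{\beta}.
\end{equation}
\end{corollary}

The bounds in \eqref{eq:sym} are asymptotically equal along every sequence of problems with $\beta\to\infty$. The lower bound is attained by complete side information, and the upper bound by no side information. They are explicit whenever $\beta$ is known. For example, $\beta$ is the independence number if $\G$ is an undirected perfect graph \cite{BBJK}.

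Since $\max_iR_i\le\beta(\Rv)$, the inner bound in \eqref{eq:equal} contains the region $\beta(\Rv)\le2^{n-1}$ guaranteed by the factor-two argument. Moreover, every $\Rv\in\Cr(\Cv)$ has $R_i\le2^{n-1}$, because only $2^{n-1}$ servers hold $x_i$. So the inner bound contains $\frac23\Cr(\Cv)$ for every problem.

\begin{remark}
The centralized broadcast rate cannot be avoided in a result of this kind. It is additive over disjoint unions \cite{AK}. By \eqref{eq:sym}, the symmetric capacities of disjoint unions of many copies of $\G$ therefore determine $\beta(\G)$.
\end{remark}

\begin{example}\label{ex:configs}
Two further configurations will be used below.

(a) \emph{Geometric capacities.} Let $C_J=\kappa^{n-|J|}$ with $\kappa>0$. Then $\kappa_i=\kappa$. The ratio $C_J/C_\Sigma$ is the probability of obtaining $J$ when each message is stored independently with probability $p=1/(1+\kappa)$. Equal link capacities are the case $\kappa=1$.

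(b) \emph{The $(m,t)$ configuration.} Partition the messages into classes of size $m$, and let $1\le t\le m$. Put $C_J=1$ if $J$ contains exactly $t$ messages of every class, and $C_J=0$ otherwise. For such servers, set $\rho_i(U,J)=1/t$ when $J$ arises from $U$ by replacing $i$ with another message of its class, and set all other values to zero. Lemma~\ref{lem:flow} gives $\kappa_i\le(m-t)/t$.
\end{example}

\section{Outer Bounds and the Optimality of the Overhead}\label{sec:outer}

\subsection{Preliminaries}

A \emph{polymatroid} is a monotone submodular set function that vanishes on $\emptyset$. For a problem $\G$ with $k$ messages, the centralized PM bound $\bpm(\G)$ is the least value of $g([k])$ over polymatroids $g$ on $[k]$ with
\[
g(B_q\cup\{q\})-g(B_q)\ge1,\qquad q\in[k].
\]
We have $\bpm\le\beta$. Equality holds for all problems with at most five messages \cite{ABKSW}. It also holds for perfect graphs, as $\bpm$ is at least the independence number.

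We use the Dilworth truncation theorem \cite[Ch.~48]{Schrijver} in the following form. If $g$ is submodular and $d$ is real, then
\begin{equation}\label{eq:dilworth}
\hat g(L)=\min\Big\{\sum_j\big(g(L_j)-d\big):\ (L_j)\text{ a partition of $L$ into nonempty sets}\Big\}
\end{equation}
is submodular, where $\hat g(\emptyset)=0$.

\begin{definition}[Clique expansion]
The problem $\G^{(m)}$ has $km$ messages in classes $Q_1,\dots,Q_k$ of size $m$. A receiver in $Q_q$ knows the other messages of $Q_q$ and all messages of the classes $Q_{q'}$ with $q'\in A_q$.
\end{definition}

We have $\beta(\G^{(m)})=\beta(\G)$. Indeed, $\G$ is an induced subproblem of $\G^{(m)}$, and a code for $\G$ can be applied to the $k$ sums of the classes.

\subsection{The Outer Bound for Clique Expansions}

\begin{theorem}\label{thm:outer}
Consider $\G^{(m)}$ with arbitrary link capacities. Let $\kappa\ge0$, $p=1/(1+\kappa)$, and
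\[
\eta=\max_{q\in[k]}\sum_{J\in N}C_J\Big(\frac{|J\cap Q_q|}{pm}-1\Big)^+ .
\]
Then
\begin{equation}\label{eq:outersym}
\Csym\le\frac{C_\Sigma+\eta}{\bpm(\G)+\kappa}.
\end{equation}
If $\G$ has no arcs, so that $\G^{(m)}$ consists of $k$ disjoint cliques, then also
\begin{equation}\label{eq:outersum}
\Csum\le\frac{km\,(C_\Sigma+\eta)}{k+\kappa}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\Rv$ be achievable. Along a sequence of codes with vanishing error probability, the functions $\frac1rH(\Yv_N|\Xv_{K^c})$ are bounded by $C_\Sigma$. Let $f(K)$ be their limit along a subsequence. Since the messages are independent, $f$ is a polymatroid, and Fano's inequality gives
\[
f(\{i\})\ge f(B_i\cup\{i\})-f(B_i)\ge R_i,
\]
as in \cite{LSAK}. For $L\subseteq[k]$ put $g(L)=f(\bigcup_{q\in L}Q_q)$, and let $\bar R_q$ be the average rate in $Q_q$. The interfering messages of a receiver in $Q_q$ are the classes indexed by $B_q$. Hence
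\begin{equation}\label{eq:gap}
g([k])\le C_\Sigma,\qquad g(B_q\cup\{q\})-g(B_q)\ge\bar R_q .
\end{equation}

We next use the fact that a server holds only part of a class. Fix $q$, order the servers, and let $e_J=\frac1rH(Y_J|\Yv_{<J},\Xv_{Q_q^c})$, so that $0\le e_J\le C_J$. A server lacking $i$ sends a function of $\Xv_{\{i\}^c}$. By the chain rule, $\frac1rH(\Yv_N|\Xv_{\{i\}^c})\le\sum_{J\ni i}e_J$ for $i\in Q_q$. The sum of the right-hand sides over $i\in Q_q$ is
\[
\sum_J|J\cap Q_q|\,e_J\le pm\Big(\sum_Je_J+\eta\Big)=pm\Big(\frac1rH(\Yv_N|\Xv_{Q_q^c})+\eta\Big).
\]
Passing to the limit and dividing by $pm$, we obtain
\begin{equation}\label{eq:single}
g(\{q\})\ge(1+\kappa)\bar R_q-\eta .
\end{equation}

To prove \eqref{eq:outersym}, let all rates equal $R>0$, and define $\hat g$ by \eqref{eq:dilworth} with $d=\kappa R-\eta$. Let $q\notin L$, and remove $q$ from an optimal partition of $L\cup\{q\}$. Either the part $\{q\}$ disappears or a larger part shrinks. By the submodularity of $g$,
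\[
\hat g(L\cup\{q\})-\hat g(L)\ge\min\big\{g(\{q\})-d,\ g(L\cup\{q\})-g(L)\big\}.
\]
The first term is at least $R$ by \eqref{eq:single}. The second is nonnegative, and it is at least $R$ when $L=B_q$. Thus $\hat g/R$ is feasible in the definition of $\bpm(\G)$, and
\[
\bpm(\G)R\le\hat g([k])\le g([k])-d\le C_\Sigma+\eta-\kappa R .
\]

If $\G$ has no arcs, then $B_q=[k]\setminus\{q\}$. Submodularity, \eqref{eq:gap}, and \eqref{eq:single} give
\[
C_\Sigma\ge g(\{q\})+\sum_{q'\ne q}\bar R_{q'}\ge\sum_{q'}\bar R_{q'}+\kappa\bar R_q-\eta .
\]
Averaging over $q$ proves \eqref{eq:outersum}.
\end{IEEEproof}

\subsection{Matching Bounds}

\begin{corollary}\label{cor:exact}
Suppose that $\beta(\G)=\bpm(\G)=\beta$, and consider $\G^{(m)}$.
\begin{enumerate}
\item In the $(m,t)$ configuration with classes $Q_1,\dots,Q_k$,
\[
\Csym=\frac{C_\Sigma}{\beta+(m-t)/t}.
\]
\item With geometric capacities,
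\[
\frac{C_\Sigma}{\beta+\kappa}\le\Csym\le\Big(1+\frac12\sqrt{\frac{\kappa}{m}}\Big)\frac{C_\Sigma}{\beta+\kappa}.
\]
\end{enumerate}
For $k$ disjoint cliques, where $\beta=k$, the same relations hold for $\Csum/(km)$.
\end{corollary}

\begin{IEEEproof}
The lower bounds follow from Theorem~\ref{thm:main} and Example~\ref{ex:configs}. For the upper bounds apply Theorem~\ref{thm:outer}. In the first case take $p=t/m$, so that $\eta=0$. In the second case $|J\cap Q_q|$ is binomial with parameters $m$ and $p$ under the distribution $C_J/C_\Sigma$. The positive part of its deviation from $pm$ has mean at most $\frac12\sqrt{mp(1-p)}$. Hence $\eta\le\frac12C_\Sigma\sqrt{\kappa/m}$.
\end{IEEEproof}

Taking $\kappa=1$ and $m\to\infty$ shows that the constant $1$ in \eqref{eq:sym} cannot be lowered, even for problems with arbitrarily large $\beta$. The first part also shows that the code of Example~\ref{ex:small} is optimal.

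\section{Sum-Capacity Results}\label{sec:sum}

\subsection{Almost All Problems with Equal Link Capacities}

Corollary~\ref{cor:equal} gives $\Csum\le(2^n-1)\sigma(\G)$. The inner bound comes close to this value if $\sigma(\G)$ is nearly attained by a tuple in which every rate is small. This fails for some problems. With complete side information, $\sigma=n$ and $\Csum=n2^{n-1}$. Such problems are, however, rare.

\begin{theorem}\label{thm:random}
Let $\G$ be chosen uniformly among the $2^{n(n-1)}$ problems with $n$ messages, and let the link capacities be equal. As $n\to\infty$, the ratio of the largest sum-rates in the inner and outer bounds of \eqref{eq:equal} tends to $1$ in probability. Thus, for almost all problems,
\[
\Csum=(1-o(1))\,2^n\sigma(\G).
\]
\end{theorem}

The proof, given in Appendices~\ref{app:random} and~\ref{app:robust}, does not require knowing the order of magnitude of $\sigma(\G)$. If $\sigma(\G)$ is large, the messages of large rate contribute little and can be dropped. Otherwise we show that they can be replaced by any one of several disjoint groups of messages, and we average over these groups.

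\subsection{Comparison with Distributed Composite Coding}

Let $R_{\rm CC}$ be the supremum of the sum-rates achieved by enhanced fractional composite coding \cite[Theorem~2]{LSAK}, optimized over all decoding server groups and decoding message sets. That scheme contains those of \cite{SAK,LOJ}.

\begin{proposition}\label{prop:cc}
Consider $k$ disjoint cliques of size $m$ with geometric capacities, where $k$ and $p=1/(1+\kappa)$ are fixed. For every $\theta\in(0,1-p)$,
\begin{equation}\label{eq:cc}
\limsup_{m\to\infty}\frac{R_{\rm CC}}{mC_\Sigma}\le1-\frac{\theta(1-p)(1-p-\theta)}{p+\theta}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:cc}. By Corollary~\ref{cor:exact}, $\Csum/(mC_\Sigma)$ tends to $k/(k+\kappa)$, and masked coding achieves this value.

\begin{example}
For equal link capacities, take $\theta=1/4$. The right-hand side of \eqref{eq:cc} is $23/24$, whereas $k/(k+1)>23/24$ for $k\ge24$. Hence the sum-rate optimality of composite coding, which holds for four messages \cite{LSAK}, fails in general. It fails even for graphs whose centralized problem is solved by one sum per clique. With $\theta=\sqrt p$, the right-hand side of \eqref{eq:cc} tends to zero as $p\to0$. So for unequal link capacities the ratio $\Csum/R_{\rm CC}$ is unbounded on these graphs.
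\end{example}

\section{Conclusion}\label{sec:conclusion}

With equal link capacities, the distributed servers can reproduce any centralized index code at the price of one more transmission, and this price is sometimes necessary. This determines the symmetric capacity up to a factor $1+1/\beta$ for every problem, and the sum-capacity up to a factor $1+o(1)$ for almost every problem, in terms of their centralized counterparts.

The bounds are not exact for every small problem. They do not replace the four-message computation of \cite{LSAK}, and they do not give the exact sum-capacities of all five-message problems. We also do not know whether Corollary~\ref{cor:exact} remains true when $\bpm(\G)<\beta(\G)$. Finally, the scheme splits each message into $2^n$ pieces when the link capacities are equal, and it would be useful to know how far this number can be reduced.

\appendices

\section{Proof of Theorem~\ref{thm:random}}\label{app:random}

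In this appendix and the next, $k\ge10$ is a fixed integer, implied constants may depend on $k$, and $\ell=\lceil\log n\rceil$. We write w.h.p.\ for ``with probability $1-o(1)$,'' and $|\Rv|$ for the sum of the entries of a tuple. It suffices to find, w.h.p., a tuple with
\begin{equation}\label{eq:goal}
\beta(\Rv)\le1,\qquad\max_iR_i\le2/k,\qquad|\Rv|\ge(1-10/k)\,\sigma(\G).
\end{equation}
Indeed, $2^n\Rv/(1+2/k)$ then lies in the inner bound, and $k$ is arbitrary.

We use two tools. The first is the concentration inequality for self-bounding functions \cite{BLM}. Let $Z\ge0$ be a function of independent variables. Suppose that for each $i$ there is a function $Z_i$, not depending on variable $i$, such that $0\le Z-Z_i\le\tau$ and $\sum_i(Z-Z_i)\le Z$. Then
\begin{equation}\label{eq:blm}
\Prob\{|Z-\E Z|\ge x\}\le2\exp\Big(-\frac{x^2}{2\tau(\E Z+x)}\Big).
\end{equation}

For the second tool, a \emph{thinning} of a set is the random subset obtained by deleting each element independently with probability $1/k$. The following lemma is proved in Appendix~\ref{app:robust}.

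\begin{lemma}\label{lem:robust}
Let $h$ be an integer with $\ell\le h\le\ell^{O(1)}$. Let $\F$ be a family of digraphs with at most $h$ vertices that is closed under isomorphism. It may depend on $n$ but not on $\G$. Call $W\subseteq[n]$ \emph{robust} if $|W|\le h$ and a thinning of $W$ induces a member of $\F$ with probability more than $1/2$. Then the following holds w.h.p.: if $\G$ has a robust set, it has $k$ vertex-disjoint induced subgraphs in $\F$.
\end{lemma}

Let $\bar\sigma=\E\sigma(\G)$. Then $\bar\sigma\to\infty$, because $\G$ contains w.h.p.\ a clique of any fixed size. Let $\Rv^*$ attain $\sigma(\G)$. Regard the arcs between $i$ and the vertices before it as variable $i$. Deleting vertex $i$ lowers $\sigma$ by at most $R_i^*\le1$. So \eqref{eq:blm} applies with $\tau=1$, and $\sigma(\G)=(1+o(1))\bar\sigma$ w.h.p.

\emph{Case 1: $\bar\sigma\ge\ell^2$.} A set of $s\ge k$ vertices contains $\Omega(s^2)$ subsets of size $k$ that pairwise share at most one vertex. These subsets are free of arcs independently, each with constant probability. By a union bound over at most $n^s$ sets, there is $s=O(\ell)$ such that w.h.p.\ every $s$ vertices contain $k$ vertices with no arcs among them. The rates $R_i^*$ of such $k$ vertices sum to at most $1$. Hence only $O(\ell)$ entries of $\Rv^*$ exceed $1/k$. Setting them to zero loses $O(\ell)=o(\bar\sigma)$ and gives \eqref{eq:goal}.

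\emph{Case 2: $\bar\sigma<\ell^2$.} For each $j\in\{0,\dots,k-1\}$ we make the following definitions, with
\[
h=2\ell^{5j+2},\qquad\tau=\ell^{-5j-5}.
\]
Call $(W,\wv)$ \emph{admissible} if $|W|\le h$, the tuple $\wv$ is supported on $W$ with entries in $\{0,1/h,\dots,1\}$, and $\beta(\wv)\le1$. This depends only on $\G[W]$. For an admissible pair let
\[
Z(W,\wv)=\max\big\{|\uv|:\ \uv\in[0,\tau]^{W^c},\ \beta(\wv+\uv)\le1\big\},
\]
and let $\varphi=\varphi(\G[W],\wv)$ be its conditional mean given $\G[W]$. For given $n$ and $j$, it depends only on the isomorphism type of the weighted digraph.

Conditionally on $\G[W]$, inequality \eqref{eq:blm} applies to $Z(W,\wv)$ with this $\tau$. Here variable $i\notin W$ consists of the arcs between $i$ and $W$ and between $i$ and the earlier vertices, and $Z_i$ is the maximum with $u_i=0$. With $x=(\varphi+\bar\sigma)/k$, the bound in \eqref{eq:blm} is $\exp(-\Omega(\ell^{5j+5}))$. The number of candidate pairs is $\exp(O(h\ell))=\exp(O(\ell^{5j+3}))$. So w.h.p.\ all admissible pairs satisfy
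\begin{equation}\label{eq:uniform}
|Z(W,\wv)-\varphi|\le(\varphi+\bar\sigma)/k .
\end{equation}
Let $\F$ consist of the digraphs $F$ with at most $h$ vertices that have an admissible weighting $\wv$ with
\[
|\wv|+\varphi(F,\wv)\ge(1-7/k)\bar\sigma .
\]
W.h.p., both \eqref{eq:uniform} and the conclusion of Lemma~\ref{lem:robust} hold for all $k$ values of $j$, and $\sigma(\G)=(1+o(1))\bar\sigma\le2\ell^2$. Fix such a graph.

Choose $j$ so that the entries of $\Rv^*$ in $(\ell^{-5j-5},\ell^{-5j}]$ sum to at most $\sigma(\G)/k$. Let $W$ be the set of indices of the larger entries, so $|W|\le h$. Round these entries down to multiples of $1/h$ to obtain $\wv$, at a total loss of at most $1$. By Markov's inequality, with probability at least $2/3$ a thinning $W'$ of $W$ loses at most $3\sigma(\G)/k$ of the weight. In that event, keeping the entries of $\Rv^*$ that are at most $\tau$ shows that
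\[
|\wv_{W'}|+Z(W',\wv_{W'})\ge(1-4/k)\sigma(\G)-1\ge(1-5/k)\bar\sigma .
\]
By \eqref{eq:uniform}, this implies $\G[W']\in\F$. Hence $W$ is robust.

Lemma~\ref{lem:robust} now gives $k$ disjoint sets that induce members of $\F$. By \eqref{eq:uniform} again, each of them yields a tuple $\Rv$ with $\beta(\Rv)\le1$ and $|\Rv|\ge(1-9/k)\bar\sigma$ whose entries outside that set are at most $\tau$. The average of these $k$ tuples has entries at most $1/k+\tau$, and it satisfies \eqref{eq:goal}. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

We may assume that $\F$ is nonempty and does not contain the digraph with no vertices. Digraphs in this appendix have ordered vertex sets. For a digraph $F$ with $|F|=s$ vertices, let $\omega(F)=2^{-s(s-1)}$. Let $\#(F,X)$ be the number of ordered $s$-tuples of distinct vertices of $X$ that induce $F$.

\subsection{A Dichotomy}

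The first step is the duality between spread measures and fractional covers \cite{Tal,FKNP}, combined with a second moment computation for a planted model as in \cite{MNSZ}. Suppose that there is a distribution on $X\in\F$ such that
\begin{equation}\label{eq:spread}
\E\,\#(F,X)\le\omega(F)(n/h^2)^{|F|}\qquad\text{whenever }1\le|F|\le h .
\end{equation}
Fix a set $V$ of $\lfloor n/k\rfloor$ vertices, let $\phi$ be a uniform injection of the vertices of $X$ into $V$, and put
\[
\Lambda(\G)=\E_{X,\phi}\big[\mathbf 1\{\phi\text{ is an induced copy of $X$ in }\G\}/\omega(X)\big].
\]
Then $\E\Lambda=1$. To compute $\E\Lambda^2$, take two independent pairs $(X,\phi)$ and $(X',\phi')$. They contribute $1/\omega(F)$ if they prescribe the same digraph $F$ on the intersection of their images, and $0$ otherwise. Fix $(X,\phi)$ and a set of $s\ge1$ vertices of its image, carrying the digraph $F$. The probability that $(X',\phi')$ covers this set and agrees on it is at most $(2k/n)^s\,\E\#(F,X')$ for large $n$. By \eqref{eq:spread},
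\[
\E\Lambda^2\le1+\sum_{s\ge1}h^s(2k/h^2)^s=1+o(1).
\]
So $\Lambda>0$ w.h.p., which means that $\G[V]$ contains a member of $\F$. Applying this to $k$ disjoint sets $V$ proves the lemma in this case.

Otherwise, the minimax theorem gives a distribution $\mu$ on digraphs $F$ with $1\le|F|\le h$ such that
\[
\sum_F\frac{\mu(F)\,\#(F,X)}{\omega(F)(n/h^2)^{|F|}}>1\qquad\text{for all }X\in\F .
\]
Each $X$ has at most $h^s$ ordered $s$-tuples, and $\sum_{s\ge1}2^{-s}=1$. Hence every $X\in\F$ contains some $F$ with $\omega(F)<\mu(F)(2h^3/n)^{|F|}$. Let $\Hc$ be the closure under isomorphism of the family of all $F$ satisfying this inequality, and let $\Hc_t$ consist of its members with $t$ vertices. Then
\begin{equation}\label{eq:rare}
\omega(\Hc_t):=\sum_{F\in\Hc_t}\omega(F)\le(2h^4/n)^t .
\end{equation}
We show that in this case $\G$ has w.h.p.\ no robust set.

\subsection{A Family of Tests}

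For $|F|\le t$, let $m_t(F)$ be the probability that a uniform $t$-vertex digraph belongs to $\Hc_t$, given that its first $|F|$ vertices induce $F$. Let $F^-$ be $F$ without its last vertex. Put $b_t(F)=m_t(F)/m_t(F^-)$, or $b_t(F)=1$ if the denominator vanishes. Given $F^-$, the mean of $b_t(F)$ over the arcs at the last vertex is $1$.

Let $\delta=1/k$ and $K=\lceil c\log h\rceil$, where $c$ is a sufficiently large constant. A \emph{test} consists of distinct vertices $v_1,\dots,v_j$, $1\le j\le h$, and a list of pairs $(t_a,U_a)$, $a\in[L]$, with $U_a\subseteq\{v_1,\dots,v_j\}$ and $|U_a|\le t_a\le h$. We require for each $i\le j$ that
\begin{itemize}
\item $v_i$ lies in at least $K$ of the sets $U_a$; let $I_i$ be the set of the first $K$ such indices $a$;
\item at most $K$ of the vertices $v_1,\dots,v_{i-1}$ lie in more than $(1-\delta/4)K$ of the sets $U_a$, $a\in I_i$.
\end{itemize}
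The \emph{score} of the test is
\[
\prod_{i=1}^j\ \prod_{a\in I_i}b_{t_a}\big(\G[U_a\cap\{v_1,\dots,v_i\}]\big)^{\alpha},\qquad\alpha=\frac1{(1-\delta/4)K}.
\]

Finner's inequality \cite{Finner} states that $\E\prod_af_a^\alpha\le\prod_a(\E f_a)^\alpha$ for nonnegative functions $f_a$ of independent variables, provided that each variable occurs in at most $1/\alpha$ of them. Consider the $i$th factor of the score of a fixed test. Condition on $\G[\{v_1,\dots,v_{i-1}\}]$ and on the arcs between $v_i$ and the at most $K$ vertices singled out above. Each $b_{t_a}$ then has conditional mean at most $4^K$. By Finner's inequality, the $i$th factor has conditional mean at most $4^{\alpha K^2}\le4^{2K}$. Exposing the vertices in turn shows that the expected score is $h^{O(j)}$.

There are at most $n^j(h+1)^{2L}h^M$ tests with given $j$, $L$, and $M=\sum_a|U_a|$. By Markov's inequality and a union bound, w.h.p.\ every test satisfies
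\begin{equation}\label{eq:test}
\log(\text{score})\le j\log n+O\big((j+L+M)\log h\big).
\end{equation}
Here the implied constant is chosen so that the failure probability for each triple $(j,L,M)$ is at most $h^{-(j+L+M)}$.

\subsection{A Robust Set Violates a Test}

Fix a graph satisfying \eqref{eq:test}, and suppose that $W$ is robust. From now on probabilities refer to thinnings of $W$. In each thinning choose a subset $T$ that induces a member of $\Hc$, with $T=\emptyset$ if there is none. Then $\bar t=\E|T|>1/2$. List $W$ as $v_1,v_2,\dots$ so that $q_i=\Prob\{v_i\in T\}$ is nonincreasing, and let $j^*$ be the last index with $q_i\ge h^{-3}$. For $v_i\in T$ put
\[
\xi_i(T)=\log b_{|T|}\big(\G[T\cap\{v_1,\dots,v_i\}]\big),\qquad d_i=\E[\xi_i(T)\mid v_i\in T],
\]
with $d_i=0$ if $q_i=0$. The values of $m_{|T|}$ occurring here lie in $[2^{-h^2},1]$, so $|\xi_i|\le h^2$. For nonempty $T$, the sum of $\xi_i(T)$ over $v_i\in T$ telescopes to $-\log\omega(\Hc_{|T|})$. The indices $i>j^*$ contribute at most $1$ to its expectation. By \eqref{eq:rare},
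\begin{equation}\label{eq:lower}
\sum_{i\le j^*}q_id_i\ge\bar t\,\big(\log n-O(\log h)\big).
\end{equation}

For $i\le j^*$, let $E_i$ be the set of $u\in W$ with $\Prob\{u\in T\mid v_i\in T\}>1-\delta/2$. Given $v_i\in T$, the thinning deletes at most a fraction $3\delta/4$ of $E_i$ with probability at least $1/3$, by Markov's inequality. Without the conditioning, this event has probability at most $\exp(-\delta^2|E_i|/8)$, by Hoeffding's inequality. Since $q_i\ge h^{-3}$, it follows that $|E_i|\le K$ when $c$ is large.

Draw independent copies $T_1,T_2,\dots$ of $T$, and let $L_i=\lceil2K/q_i\rceil$. By the Chernoff bound, for large $c$ the following holds with probability at least $1-h^{-3}$. For every $i\le j^*$, the vertex $v_i$ lies in at least $K$ of the first $L_i$ copies, and each $u\notin E_i$ lies in at most $(1-\delta/4)K$ of the first $K$ copies that contain $v_i$.

On this event, for each $j\le j^*$, the vertices $v_1,\dots,v_j$ and the pairs $(|T_a|,T_a\cap\{v_1,\dots,v_j\})$, $a\le L_j$, form a test. The logarithm of its score is $(1-\delta/4)^{-1}\sum_{i\le j}\bar\xi_i$, where $\bar\xi_i$ is the average of $\xi_i$ over the first $K$ copies that contain $v_i$. We have $\E\bar\xi_i=d_i$, and $\sum_{i\le j}\bar\xi_i\le h^3$ holds also outside the event. Taking expectations in \eqref{eq:test}, and using $j\le\bar t/q_j$ and $\E M\le L_j\bar t$, we get
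\[
\sum_{i\le j}d_i\le(1-\delta/4)\,j\log n+O\big(\bar t\,(\log h)^2/q_j\big).
\]
Multiply by $q_j-q_{j+1}$, where $q_{j^*+1}$ is replaced by $0$, and sum over $j\le j^*$. Since $\sum_j(q_j-q_{j+1})/q_j\le1+\ln h^3$, the result is
\[
\sum_{i\le j^*}q_id_i\le(1-\delta/4)\,\bar t\log n+O\big(\bar t\,(\log h)^3\big).
\]
As $(\log h)^3=o(\log n)$, this contradicts \eqref{eq:lower}. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:cc}}\label{app:cc}

We first recall the constraints of \cite[Theorem~2]{LSAK}. A decoding configuration $(\Pv,\Dv)$ gives receiver $i$ a server group $P_i$ and a message set $D_i\subseteq A_i^c$ that contains $i$. Say that $i$ \emph{sees} a set $K$ if $K\subseteq J$ for some $J\in P_i$. Put $\Delta_i=D_i\cap\bigcup_{J\in P_i}J$, and call $i$ \emph{active} if $i\in\Delta_i$. This depends only on $\Pv$. Rates and capacities are split into nonnegative parts, $R_i=\sum_{\Pv,\Dv}R_i(\Pv,\Dv)$ and $C_J=\sum_\Pv C_J(\Pv)$, and there are composite rates $S_K(\Pv,\Dv)\ge0$.

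Fix $\Pv$ and drop it from the notation. Write $c_J=C_J(\Pv)$, $c=\sum_Jc_J$, and $S_K=\sum_\Dv S_K(\Dv)$. An inactive receiver has $R_i(\Dv)=0$. An active receiver $i$ satisfies
\begin{align}
\sum_{j\in L}R_j(\Dv)&\le\sum_{\substack{K\subseteq\Delta_i\cup A_i:\\ i\text{ sees }K,\ K\cap L\ne\emptyset}}S_K(\Dv),\qquad L\subseteq\Delta_i,\label{eq:cc2}\\
\sum_{K\in M}S_K&\le\sum_{\substack{J\in P_i:\\ J\supseteq K\text{ for some }K\in M}}c_J,\label{eq:cc1}
\end{align}
the latter for every family $M$ of sets $K\not\subseteq A_i$ seen by $i$. All receivers mentioned below are active.

Fix $p'\in(p,1-\theta)$. Call a set \emph{typical} if it has at most $p'm$ elements in each clique, and let $c'$ be the sum of $c_J$ over atypical $J$. Subsets of typical sets are typical.

\emph{Step 1: an ordering inequality.} List the receivers in any order. Call $K$ \emph{counted} if some receiver sees it and the first such receiver $i$ has $K\not\subseteq A_i$. Apply \eqref{eq:cc1} to the counted sets first seen by $i$. A server containing one of them belongs to no earlier server group, so each server is charged at most once. Hence
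\begin{equation}\label{eq:order}
\sum_{K\text{ counted}}S_K\le c .
\end{equation}

\emph{Step 2: messages decoded outside their clique.} Let $Z(\Dv)$ be the set of messages that lie in $\Delta_i$ for some receiver $i$ of another clique. Fix a clique $Q$ and list the receivers outside $Q$. For each of them apply \eqref{eq:cc2}, taking for $L$ the elements of $\Delta_i\cap Q$ that lie in no earlier $\Delta_{i'}$. A set $K$ occurring for receiver $i$ has $K\cap Q\subseteq\Delta_i$, so it occurs for no later receiver. Every such $K$ meets $Q$, so it is counted in an order that puts $Q$ last. Summing over $\Dv$, using \eqref{eq:order}, and then summing over $Q$, we find
\begin{equation}\label{eq:outside}
\sum_\Dv\sum_{j\in Z(\Dv)}R_j(\Dv)\le kc .
\end{equation}

\emph{Step 3: the other messages.} For $i\notin Z(\Dv)$, apply \eqref{eq:cc2} with $L=\{i\}$. For given $\Dv$, all receivers for which a given $K$ occurs lie in one clique. Otherwise two of them in different cliques would satisfy $i\in K\subseteq\Delta_{i'}\cup A_{i'}$, and then $i\in Z(\Dv)$. By \eqref{eq:cc1}, the atypical sets contribute at most $c'$ per receiver after summation over $\Dv$.

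Let $n_K$ be the largest number of receivers of one clique that belong to $K$ and see $K$, and let $Q(K)$ be a clique attaining it. Together with \eqref{eq:outside},
\begin{equation}\label{eq:total}
\sum_{\Dv}\sum_iR_i(\Dv)\le kc+kmc'+V,\qquad V=\sum_{K\text{ typical}}n_KS_K .
\end{equation}

\emph{Step 4: bounding $V$.} Consider the typical sets $K$ with $n_K>0$. Let $o_K$ be the number of receivers outside $Q(K)$ that see $K$. Call $K$ \emph{private} if $o_K<\theta m$, and \emph{shared} otherwise. Split $V=V_0+V_1$ into the contributions of private and shared sets.

In a uniformly random order, $K$ is counted with probability at least $(n_K+o_K)/(m+o_K)$. This is always at least $n_K/m$. For shared $K$, since $n_K\le p'm$, it is at least $n_K/(am)$, where
\[
a=\frac{p'(1+\theta)}{p'+\theta}<1 .
\]
Thus \eqref{eq:order} gives $V_0+V_1/a\le mc$.

Next apply \eqref{eq:cc1}, for each $i$, to the private sets $K$ seen by $i$ with $i\in K\cap Q(K)$. The left-hand sides sum to $V_0$. Suppose that a typical server $J$ occurs on some right-hand side. Then it contains a private set $K$, and every receiver $i$ for which $J$ occurs sees $K$ and belongs to $J$. Fewer than $\theta m$ of these receivers lie outside $Q(K)$, and at most $p'm$ lie inside. An atypical server occurs at most $km$ times. Therefore $V_0\le(p'+\theta)mc+kmc'$, and
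\[
V\le amc+(1-a)V_0\le\big(a+(1-a)(p'+\theta)\big)mc+kmc' .
\]

Insert this into \eqref{eq:total} and sum over $\Pv$. The numbers $c$ sum to at most $C_\Sigma$. The numbers $c'$ sum to the total capacity of the atypical servers, which is $o(C_\Sigma)$ as $m\to\infty$ by the law of large numbers. Hence the left-hand side of \eqref{eq:cc} is at most $1-(1-a)(1-p'-\theta)$. Letting $p'$ decrease to $p$ completes the proof. \hfill\IEEEQED

\end{document}
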